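\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\smat}[1]{\bigl(\begin{smallmatrix}#1\end{smallmatrix}\bigr)}
\DeclareMathOperator{\val}{val}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the concentration of Kaneko's val function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cycle integrals, val function, closed geodesics, continued fractions}
\subjclass[2020]{Primary 11F03, Secondary 11A55, 11K50}

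\begin{abstract}
Matsusaka showed that the normalized cycle integrals of a weakly holomorphic
modular function $f$, taken over primitive closed geodesics ordered by length,
concentrate at Atkin's inner product $(f,1)_{\mathrm{At}}$. For the $j$-function
this number is $720$. We give an elementary proof, by bounding one exponential
moment. It uses no equidistribution theorem, no ergodic theorem and no prime
geodesic theorem, and it gives a power saving for the number of exceptions. As an
application, we show unconditionally that the nonreal values of Kaneko's val
function also concentrate at $720$.
\end{abstract}

\maketitle

\section{Introduction}

Kaneko~\cite{Kaneko} assigned ``values'' to the modular $j$-function at real
quadratic irrationalities by averaging it over closed geodesics. Let
$\Gamma\coloneqq\mathrm{PSL}_2(\Z)$, and let $f$ belong to the space
$M_0^!(\Gamma)$ of weakly holomorphic modular functions. For hyperbolic
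$\gamma\in\Gamma$, let $C_\gamma$ be a segment of its axis running from a point
$z_0$ to $\gamma z_0$, and put
\[
  I_f(\gamma)\coloneqq\int_{C_\gamma}f(z)\frac{|\dd z|}{\Im z},\qquad
  \ell(\gamma)\coloneqq I_1(\gamma),\qquad
  \val_f(\gamma)\coloneqq\frac{I_f(\gamma)}{\ell(\gamma)}.
\]
These numbers depend only on the conjugacy class $[\gamma]$, and
$\val\coloneqq\val_j$ is Kaneko's function. His experiments led to questions about
its range, its Diophantine behavior and its distribution. For the first two, see
Bengoechea--Imamo\={g}lu~\cite{BI19,BI20} and
Bengoechea--Herrero--Imamo\={g}lu~\cite{BHI}. Averages over a fixed fundamental
discriminant were treated by Duke--Friedlander--Iwaniec~\cite{DFI} and
Masri~\cite{Masri}.

For the ordering by length, the distribution was found by
Matsusaka~\cite[Theorem~1.1]{Matsusaka}. Write $\Pi(L)$ for the set of primitive
hyperbolic conjugacy classes with $\ell(\gamma)\le L$. Let
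$\alpha_f=(f,1)_{\mathrm{At}}$ be the constant term in the $q$-expansion of $fE_2$,
where $E_2=1-24q-\cdots$ is the Eisenstein series of weight $2$. Thus $\alpha_1=1$
and $\alpha_j=744-24=720$. We prove Matsusaka's theorem together with a bound for
the exceptional set.

\begin{theorem}\label{thm:main}
Let $f\in M_0^!(\Gamma)$. For every $\varepsilon>0$,
\[
  \lim_{L\to\infty}
  \frac{\#\{[\gamma]\in\Pi(L):|\val_f(\gamma)-\alpha_f|<\varepsilon\}}{\#\Pi(L)}=1.
\]
More precisely, there is $\kappa=\kappa(f)>0$ such that, uniformly for $L\ge1$ and
$0<\varepsilon\le1$,
\begin{equation}\label{eq:main}
  \#\{[\gamma]\in\Pi(L):|\val_f(\gamma)-\alpha_f|\ge\varepsilon\}
  \ll_f L\,e^{(1-\kappa\varepsilon^2)L}.
\end{equation}
\end{theorem}

The proof in~\cite{Matsusaka} constructs a suspension flow and an observable on
it. It then combines the ergodicity of the flow with the equidistribution of its
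closed orbits. The latter follows Pollicott~\cite{Pollicott}, and is derived there
from Ustinov's counting theorem~\cite{Ustinov} and the prime geodesic theorem.

We prove \eqref{eq:main} directly. Since it saves a power of $e^L$, we can afford
to lose powers of $L$ everywhere else. We may therefore count words instead of
conjugacy classes and ignore primitivity, and the crude bound
$\#\Pi(L)\gg e^L/L^2$ replaces all asymptotic counting. From the theory of the
modular group we use only the normal form of its elements and the transformation
law of $E_2$.

Several ingredients are known, and we include their short proofs.
Proposition~\ref{prop:decomposition} is a form of the decomposition of
Bengoechea--Imamo\={g}lu~\cite{BI19,BI20}, on which~\cite{Matsusaka} also relies.
Estimates like \eqref{eq:distortion} appear in~\cite{BHI}. The formula for
$\alpha_f$ as an integral over an arc is in
Kaneko--Zagier~\cite[Proposition~3]{KZ}. Lemma~\ref{lem:contraction} is the
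derivative estimate from the Gauss--Kuzmin problem, as in Sz\"usz~\cite{Szusz} and
Col\c{t}escu--Lascu~\cite{CL}. Centering by a coboundary is Gordin's
device~\cite{Gordin}, and the last step is Chernoff's bound. Finer limit laws for
related sums have been obtained by spectral methods; see Lalley~\cite{Lalley},
Cesaratto--Vall\'ee~\cite{CV} and Bettin--Drappeau~\cite{BD}. We do not use them.

Matsusaka also showed that the concentration survives when the real values are
discarded, provided that a conjecture of Kaneko and Shigeki on those values is
true. The power saving makes the conjecture unnecessary. Put
$\Pi_{\mathrm{nr}}(L)\coloneqq\{[\gamma]\in\Pi(L):\val(\gamma)\notin\R\}$.

\begin{theorem}\label{thm:nonreal}
For every $\varepsilon>0$,
\[
  \lim_{L\to\infty}
  \frac{\#\{[\gamma]\in\Pi_{\mathrm{nr}}(L):|\val(\gamma)-720|<\varepsilon\}}
       {\#\Pi_{\mathrm{nr}}(L)}=1.
\]
\end{theorem}

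In Section~\ref{sec:words} we represent closed geodesics by words. In
Section~\ref{sec:cocycle} we express $I_f$ through a cocycle on words and center
that cocycle. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:nonreal}, which is not needed for it, contains the proof of
Theorem~\ref{thm:nonreal}.

\section{A word model for closed geodesics}\label{sec:words}

Put $T\coloneqq\smat{1&1\\0&1}$ and $V\coloneqq\smat{1&0\\1&1}$. A \emph{block} is
a product $V^aT^b$ with $a,b\ge1$. Let $\calB$ be the set of blocks and $\calB^n$
the set of products of $n$ blocks, and put
\[
  \calW\coloneqq\bigcup_{n\ge1}\calB^n,\qquad
  \calW(L)\coloneqq\{\gamma\in\calW:\ell(\gamma)\le L\}.
\]
We use the following classical facts. Distinct sequences of blocks have distinct
products, and these products are hyperbolic. Every hyperbolic element is conjugate
to an element of $\calW$. Two elements of $\calW$ are conjugate exactly when their
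blocks differ by a cyclic shift. This is the normal form theory of the free product
$\Gamma=\langle S\rangle*\langle R\rangle\simeq\Z/2\Z*\Z/3\Z$, where
$S=\smat{0&-1\\1&0}$, $T=SR$ and $V=SR^2$; see \cite[Chapter~VII]{Serre} and
\cite[\S4.1]{MKS}.

For hyperbolic $\gamma$, let $w_\gamma$ be the attracting and $\widetilde w_\gamma$
the repelling fixed point, so that $\gamma'(w_\gamma)=e^{-\ell(\gamma)}$. A block
acts by
\[
  V^aT^bx=\cfrac{1}{a+\cfrac{1}{b+x}}\,.
\]
It maps $[0,1]$ into itself, with derivative $(ax+ab+1)^{-2}\le1/4$. Hence
$\gamma\in\calB^n$ has $w_\gamma\in[0,1]$ and $\ell(\gamma)\ge n\log4>n$. The bottom
row $(c,d)$ of $\gamma$ satisfies $0\le c\le d$, because $\gamma$ ends in $T$.
Therefore
\begin{equation}\label{eq:derivative}
  (2d)^{-2}\le\gamma'(x)\le d^{-2}\quad(0\le x\le1),
  \qquad\text{and so}\qquad d^2\le e^{\ell(\gamma)}\le4d^2.
\end{equation}

\begin{lemma}\label{lem:count}
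Sending $\gamma$ to the class of its primitive root defines a surjection
$\calW(L)\to\Pi(L)$. It preserves $\val_f$, and each fiber has at most $L^2$
elements. For large $L$ we have $\#\calW(L)\gg e^L$, and hence
$\#\Pi(L)\gg e^L/L^2$.
\end{lemma}

\begin{proof}
Every class in $\Pi(L)$ meets $\calW(L)$, and $\val_f(\delta^m)=\val_f(\delta)$. An
element of the fiber over $[\delta]$ is conjugate to some $\delta^m$, and
$1\le m\le L$ because $\ell(\delta)>1$. It has at most $L$ blocks, so each $m$
contributes at most $L$ elements.

A reduced fraction in $(0,1)$ has a continued fraction expansion with an even
number of partial quotients. It thus equals $\gamma(0)$ for some $\gamma\in\calW$,
whose entry $d$ is its denominator. There are $\gg e^L$ such fractions with
$d\le e^{L/2}/2$, and for these $\ell(\gamma)\le L$ by \eqref{eq:derivative}.
\end{proof}

\section{The cycle integral as a cocycle}\label{sec:cocycle}

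Replacing $f$ by $f-\alpha_f$, we assume from now on that $\alpha_f=0$. Constants
may depend on $f$.

\subsection{The decomposition formula}

Put $\rho\coloneqq e^{2\pi i/3}$ and define
\[
  h(x)\coloneqq\int_\rho^{\rho+1}\frac{f(z)}{x-z}\,\dd z,
\]
the path being the upper arc of the unit circle. This function is holomorphic off
the arc, and
\begin{equation}\label{eq:decay}
  h(x)\ll(1+|x|)^{-1},\qquad h'(x)\ll(1+|x|)^{-2}\qquad(\Im x\le0).
\end{equation}

\begin{lemma}\label{lem:h}
We have $h(0)=0$, \ $h(-1/x)=-h(x)$, \ and \
$\displaystyle\int_0^\infty h(x)\frac{\dd x}{x}=0$.
\end{lemma}

\begin{proof}
The substitution $z\mapsto-1/z$ reverses the arc and preserves $f$. Apply it to
$\alpha_f=\int_\rho^{\rho+1}fE_2\,\dd z$, using $E_2(-1/z)=z^2E_2(z)+6z/(\pi i)$.
This gives $\alpha_f=-\alpha_f+6h(0)/(\pi i)$, so $h(0)=0$. The same substitution
gives
\[
  h(-1/x)=-\int_\rho^{\rho+1}f(z)\Bigl(\frac1z+\frac1{x-z}\Bigr)\dd z
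  =h(0)-h(x)=-h(x).
\]
Finally, $h(x)/x$ is holomorphic on the closed lower half-plane and is
$O(|x|^{-2})$ at infinity. Its integral over $\R$ vanishes by Cauchy's theorem, and
$x\mapsto-1/x$ shows that the two half-lines contribute equally.
\end{proof}

Spell $\gamma\in\calW$ as $g_1\cdots g_s$ with letters $g_k\in\{T,V\}$. For
$x\in[0,1]$, put
\[
  H(\gamma,x)\coloneqq\sum_{k=1}^s h(g_k\cdots g_sx),\qquad
  H(\gamma)\coloneqq H(\gamma,w_\gamma).
\]
Then $H$ is a \emph{cocycle}, that is,
$H(\gamma\delta,x)=H(\gamma,\delta x)+H(\delta,x)$. Note also that
$(V^aT^b)^\top=V^bT^a$. Transposition therefore permutes each $\calB^n$, and it
preserves $\ell$, which depends only on the trace.

\begin{proposition}\label{prop:decomposition}
For every $\gamma\in\calW$, we have $I_f(\gamma)=H(\gamma)+H(\gamma^\top)$.
\end{proposition}

\begin{proof}
Along the axis of $\gamma$, the line element is
$\dd\log\frac{z-\widetilde w_\gamma}{z-w_\gamma}$. Consider the holomorphic form
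\[
  \omega_\gamma\coloneqq
  f(z)\Bigl(\frac1{z-\widetilde w_\gamma}-\frac1{z-w_\gamma}\Bigr)\dd z .
\]
It satisfies $\delta^*\omega_\gamma=\omega_{\delta^{-1}\gamma\delta}$ for
$\delta\in\Gamma$. In particular it is $\gamma$-invariant, so
$I_f(\gamma)=\int_{z_0}^{\gamma z_0}\omega_\gamma$ for every $z_0$ in the upper
half-plane. Take $z_0=\rho$ and cut the path at the points $g_1\cdots g_k\rho$.
Since $T\rho=V\rho=\rho+1$, we obtain
\[
  I_f(\gamma)=\sum_{k=1}^s\int_\rho^{\rho+1}\omega_{\gamma_k}
  =\sum_{k=1}^s\bigl(h(w_{\gamma_k})-h(\widetilde w_{\gamma_k})\bigr),
  \qquad \gamma_k\coloneqq g_k\cdots g_sg_1\cdots g_{k-1}.
\]
As $w_{\gamma_k}=g_k\cdots g_sw_\gamma$, the first terms add up to $H(\gamma)$.
Next, $-h(\widetilde w_{\gamma_k})=h(-1/\widetilde w_{\gamma_k})$, and
$-1/\widetilde w_{\gamma_k}$ is the attracting fixed point of
$S\gamma_k^{-1}S^{-1}=\gamma_k^\top$. The $\gamma_k^\top$ are the cyclic shifts of
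$\gamma^\top$, so the second terms add up to $H(\gamma^\top)$.
\end{proof}

On a single block, the definition reads
\begin{equation}\label{eq:block}
  H(V^aT^b,x)=\sum_{m=1}^b h(m+x)+\sum_{m=1}^a h\Bigl(\frac1{m+y}\Bigr),
  \qquad y=\frac1{b+x}.
\end{equation}
Since $h(1/x)=-h(-x)$, the bounds \eqref{eq:decay} give, for $0\le x\le1$,
\begin{equation}\label{eq:block-bound}
  H(V^aT^b,x)\ll\log(2ab),\qquad \partial_xH(V^aT^b,x)\ll1.
\end{equation}
Each block contracts by a factor of at least $4$, so the cocycle relation yields
$\partial_xH(\gamma,x)\ll\sum_{k\ge0}4^{-k}$. Hence, uniformly in $\gamma\in\calW$
and $x\in[0,1]$,
\begin{equation}\label{eq:distortion}
  H(\gamma,x)=H(\gamma)+O(1).
\end{equation}

\subsection{Centering the cocycle}

For $x\in[0,1]$ and $a\ge1$, put
\[
  p_a(x)\coloneqq\frac{1+x}{(a+x)(a+1+x)},
  \qquad\text{so that}\qquad
  \sum_{a\ge m}p_a(x)=\frac{1+x}{m+x}.
\]
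In particular the $p_a(x)$ sum to $1$. For continuous $u\colon[0,1]\to\C$, define
\[
  Gu(x)\coloneqq\sum_{a\ge1}p_a(x)\,u\Bigl(\frac1{a+x}\Bigr),\qquad
  \mu(u)\coloneqq\int_0^1\frac{u(x)}{1+x}\,\dd x.
\]
The substitutions $y=1/(a+x)$ show that $\mu(Gu)=\mu(u)$.

\begin{lemma}\label{lem:contraction}
If $u\in C^1[0,1]$, then $Gu\in C^1[0,1]$ and
$\|(Gu)'\|_\infty\le\frac78\|u'\|_\infty$.
\end{lemma}

\begin{proof}
Write $y_a=1/(a+x)$. Since $p_a$ and $p_a'$ are $O(a^{-2})$, we may differentiate
termwise. Partial summation then gives
\[
  (Gu)'(x)=-\sum_{a\ge1}p_a(x)\,y_a^2\,u'(y_a)
  +\sum_{m\ge2}\frac{m-1}{(m+x)^2}\bigl(u(y_m)-u(y_{m-1})\bigr).
\]
As $p_1\le\frac12$, we have $\sum_a p_ay_a^2\le p_1+\frac14(1-p_1)\le\frac58$. As
$|y_m-y_{m-1}|\le\frac1{m(m-1)}$, the second sum has modulus at most
$\|u'\|_\infty\sum_{m\ge2}m^{-3}\le\frac14\|u'\|_\infty$.
\end{proof}

We weight $\gamma\in\calW$ by
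\[
  P(\gamma,x)\coloneqq\gamma'(x)\,\frac{1+x}{1+\gamma x}.
\]
By the chain rule, $P(\gamma\delta,x)=P(\gamma,\delta x)P(\delta,x)$. For a block,
$P(V^aT^b,x)=p_b(x)\,p_a\bigl(\frac1{b+x}\bigr)$. Thus
\[
  \sum_{\beta\in\calB}P(\beta,x)\,u(\beta x)=G^2u(x),\qquad
  \sum_{\beta\in\calB}P(\beta,x)=1.
\]

\begin{proposition}\label{prop:centering}
There is a continuous $u\colon[0,1]\to\C$ for which the cocycle
$D(\gamma,x)\coloneqq H(\gamma,x)+u(\gamma x)-u(x)$ satisfies
\[
  \sum_{\beta\in\calB}P(\beta,x)\,D(\beta,x)=0\qquad(0\le x\le1).
\]
\end{proposition}

\begin{proof}
Put $\psi(x)\coloneqq\sum_{\beta\in\calB}P(\beta,x)H(\beta,x)$. Inserting
\eqref{eq:block} and interchanging the sums gives
\[
  \psi=\psi_++G\psi_-,\qquad
  \psi_\pm(x)\coloneqq\sum_{m\ge1}\frac{1+x}{m+x}\,h\bigl((m+x)^{\pm1}\bigr).
\]
By \eqref{eq:decay} and $h(1/x)=-h(-x)$, the functions $\psi_\pm$ are $C^1$, and
hence so is $\psi$. Lemma~\ref{lem:h} gives
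\[
  \mu(\psi)=\mu(\psi_+)+\mu(\psi_-)
  =\int_1^\infty\bigl(h(x)+h(1/x)\bigr)\frac{\dd x}{x}
  =\int_0^\infty h(x)\frac{\dd x}{x}=0.
\]
Each $G^k\psi$ therefore has $\mu$-mean zero, so
$\|G^k\psi\|_\infty\le\|(G^k\psi)'\|_\infty\ll(7/8)^k$ by
Lemma~\ref{lem:contraction}. The series $u\coloneqq\sum_{k\ge0}G^{2k}\psi$ converges
uniformly, and $\psi+G^2u-u=0$. This is the asserted identity.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By \eqref{eq:block-bound}, there is $K>0$ with $|D(V^aT^b,x)|\le K\log(2ab)$. Also
$P(V^aT^b,x)\le4(ab)^{-2}$. Let $t\in\C$ with $|t|\le1/(2K)$. The inequality
$e^y\le1+y+y^2e^{|y|}$ and Proposition~\ref{prop:centering} give
\[
  \sum_{\beta\in\calB}P(\beta,x)\,e^{\Re(tD(\beta,x))}
  \le1+4K^2|t|^2\sum_{a,b\ge1}\frac{(2ab)^{1/2}\log^2(2ab)}{(ab)^2}
  \le e^{C|t|^2}
\]
for a constant $C>0$ and all $x\in[0,1]$. Now write $\gamma\in\calB^n$ as
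$\beta\delta$ with $\beta\in\calB$, and sum over $\beta$ first, using this bound at
the point $\delta x$. Induction on $n$ yields
\[
  \sum_{\gamma\in\calB^n}P(\gamma,x)\,e^{\Re(tD(\gamma,x))}\le e^{C|t|^2n}.
\]
Take $x=0$. We have $P(\gamma,0)\ge\frac12e^{-\ell(\gamma)}$ by
\eqref{eq:derivative}, and $D(\gamma,0)=H(\gamma)+O(1)$ by \eqref{eq:distortion}.
Hence
\[
  \sum_{\gamma\in\calB^n}e^{-\ell(\gamma)+\Re(tH(\gamma))}\ll e^{C|t|^2n}.
\]
The sum is unchanged when $H(\gamma)$ is replaced by $H(\gamma^\top)$. We apply
Proposition~\ref{prop:decomposition} and the Cauchy--Schwarz inequality, and sum
over $n\le L$, to obtain
\begin{equation}\label{eq:moment}
  \sum_{\gamma\in\calW(L)}e^{-\ell(\gamma)+\frac12\Re(tI_f(\gamma))}
  \ll L\,e^{C|t|^2L}.
\end{equation}

Let $0<\varepsilon\le1$ and $\eta\coloneqq\min\{1,\,1/(2K),\,1/(8C)\}$. Suppose that
$\gamma\in\calW(L)$ has $|\val_f(\gamma)|\ge\varepsilon$. Then
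$\Re(\zeta I_f(\gamma))\ge\varepsilon\ell(\gamma)/2$ for one of the four numbers
$\zeta\in\{\pm1,\pm i\}$. For $t=\eta\varepsilon\zeta$, the term of $\gamma$ in
\eqref{eq:moment} is at least
\[
  e^{-(1-\eta\varepsilon^2/4)\ell(\gamma)}\ge e^{-(1-\eta\varepsilon^2/4)L}.
\]
Since $C|t|^2\le\eta\varepsilon^2/8$, the number of such $\gamma$ is
$\ll Le^{(1-\eta\varepsilon^2/8)L}$. By the surjection in Lemma~\ref{lem:count},
this proves \eqref{eq:main} with $\kappa=\eta/8$.

Dividing by $\#\Pi(L)\gg e^L/L^2$, we find that the proportion of exceptional
classes is $O(L^3e^{-\kappa\varepsilon^2L})$. This tends to $0$. The limit for
$\varepsilon>1$ follows from the case $\varepsilon=1$, and
Theorem~\ref{thm:main} is proved. \qed

\section{Nonreal values}\label{sec:nonreal}

In this section $f=j-720$, so that $\val(\gamma)$ is real exactly when
$I_f(\gamma)$ is. Nonreal values are visible in Kaneko's tables~\cite{Kaneko}. We
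first show, without numerical integration, that one exists.

\begin{lemma}\label{lem:nonreal}
If $n$ is large, then $\delta_n\coloneqq VTV^nT^n$ satisfies $\Im I_f(\delta_n)<0$.
\end{lemma}

\begin{proof}
The function $f(e^{i\theta})$ is real and invariant under
$\theta\mapsto\pi-\theta$. On $[\pi/3,\pi/2]$ it increases strictly, from $-720$ to
$1008$, and its integral there vanishes because $h(0)=0$. Put
$\varphi\coloneqq\Im h$. For $x>0$, we have
\[
  \varphi(x)=\frac12\int_{\pi/3}^{2\pi/3}
  \frac{(1-x^2)f(e^{i\theta})}{1-2x\cos\theta+x^2}\,\dd\theta
  =-\int_{\pi/3}^{\pi/2}f(e^{i\theta})\,Q_x(\cos^2\theta)\,\dd\theta,
\]
where
\[
  Q_x(\xi)\coloneqq\frac{v}{1-(1-v^2)\xi},\qquad v\coloneqq\frac{x^2-1}{x^2+1}.
\]
In particular $\varphi(1/x)=-\varphi(x)$ and $\varphi(1)=0$. Moreover,
$\varphi(x)>\varphi(y)$ whenever $Q_x'>Q_y'$ on $[0,1/4]$. Indeed, subtract from
$Q_x-Q_y$ its value at the point where $f$ changes sign. This leaves the integral
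for $\varphi(x)-\varphi(y)$ unchanged and gives its integrand a constant sign.

Now $Q_x'(\xi)=v(1-v^2)\bigl(1-(1-v^2)\xi\bigr)^{-2}$ decreases strictly in $v$ for
$3/5\le v<1$. Hence $\varphi$ decreases strictly on $[2,\infty)$. Also
$\varphi(2)>\varphi(3/2)$, because for $0\le\xi\le1/4$,
\[
  \frac{Q_2'(\xi)}{Q_{3/2}'(\xi)}
  =\frac1{39}\Bigl(\frac{169-144\xi}{25-16\xi}\Bigr)^2
  \ge\frac1{39}\Bigl(\frac{19}{3}\Bigr)^2>1.
\]

The word $\delta_n^\top=V^nT^nVT$ is a cyclic shift of $\delta_n$, so
$I_f(\delta_n)=2H(\delta_n)$. As $n\to\infty$, the fixed point $w=w_{\delta_n}$
satisfies $V^nT^nw\to0$ and $w\to1/2$. We write
$H(\delta_n)=H(VT,V^nT^nw)+H(V^nT^n,w)$ and use \eqref{eq:block}. Dominated
convergence applies by \eqref{eq:decay}, and gives
\[
  \lim_{n\to\infty}\Im H(\delta_n)
  =\varphi(\tfrac32)-\varphi(2)
  +\sum_{m\ge2}\bigl(\varphi(m+\tfrac12)-\varphi(m)\bigr)<0.\qedhere
\]
\end{proof}

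\begin{proof}[Proof of Theorem~\ref{thm:nonreal}]
The cocycle relation, \eqref{eq:distortion} and
Proposition~\ref{prop:decomposition} provide a constant $M$ with
\[
  |I_f(\gamma\delta)-I_f(\gamma)-I_f(\delta)|\le M\qquad(\gamma,\delta\in\calW).
\]
By Lemma~\ref{lem:nonreal}, we can fix a power $\delta$ of some $\delta_n$ with
$|\Im I_f(\delta)|>M$. Then, for every $\gamma\in\calW$, at least one of
$\val(\gamma)$ and $\val(\gamma\delta)$ is nonreal. The chain rule and
\eqref{eq:derivative} give $\ell(\gamma\delta)\le\ell(\gamma)+L_0$, where
$L_0\coloneqq\ell(\delta)+\log16$. Thus at least $\frac12\#\calW(L-L_0)$ elements of
$\calW(L)$ have a nonreal value. Lemma~\ref{lem:count} now shows that
$\#\Pi_{\mathrm{nr}}(L)\gg e^L/L^2$ for large $L$. Dividing \eqref{eq:main} by this
bound completes the proof.
\end{proof}

\end{document}
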